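# The uniform Fatou lemma: the exact hypothesis, the exact gap, and the admissible orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feinberg, Kasyanov and Zgurovsky gave a criterion for Fatou's inequality to hold uniformly over all measurable sets, assuming that the measures converge in total variation. For each limit function, we find the weakest hypothesis on the measures under which their criterion is correct. We also compute the uniform Fatou gap up to a sharp non-asymptotic error. For functions with values in a Banach space ordered by a cone, we show that the criterion is correct exactly for polyhedral cones. For $L^1$-bounded sequences it is correct exactly when the dual cone is locally compact. In finite dimensions we find the sharp rate at which the $L^1$ norms may grow.

## 1. Introduction

### 1.1 Known results

Let $\mu,\mu_1,\mu_2,\dots$ be finite measures on $(\Omega,\Sigma)$ and let $f\in L^1(\mu)$. Functions are everywhere defined and finite. Call $(f_n)$ *admissible* if $f_n\in L^1(\mu_n)$ for every $n$. Put $\delta_n=|\mu_n-\mu|(\Omega)$ and

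$$D_n=\sup_{S\in\Sigma}\Big(\int_S f\,d\mu-\int_S f_n\,d\mu_n\Big)\ge 0 .$$

The uniform Fatou inequality is the statement $D_n\to0$.

**Theorem (Feinberg–Kasyanov–Zgurovsky [1]).** *Suppose $\delta_n\to0$. Then $D_n\to0$ if and only if*

- **(i)** $(f_n-f)^-\to0$ *in $\mu$-measure, and*
- **(ii)** $\lim_{t\to\infty}\sup_n\int_{\{f_n^-\ge t\}}f_n^-\,d\mu_n=0$.

Examples in [1] show that each implication can fail under setwise convergence. Feinberg, Kasyanov and Liang [2, Proposition 4.1] showed that $\sup_n$ in (ii) may equivalently be replaced by $\limsup_n$; see also [3, Theorem 2.10]. To my knowledge, this is the best previous form of the theorem.

For vector-valued functions, Di Piazza, Marraffa, Musiał and Sambucini [4, Section 3] gave sufficient conditions for strong convergence of the integrals, again assuming $\delta_n\to0$. The Fatou lemmas for weakly and setwise convergent measures in [2, 3] are not uniform in $S$.

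### 1.2 New results for real functions

The first result replaces the hypothesis $\delta_n\to0$ by the exact one.

**Theorem 1.** *Fix $\mu$, $(\mu_n)$ and $f$, and let $F=\{f\ne0\}$. The equivalence*

$$D_n\to0\iff \text{(i) and (ii)}\tag{1}$$

*holds for every admissible sequence if and only if both of the following hold.*

- **(M1)** $\sup_n\mu_n(\Omega)<\infty$, *and for every sequence $A_n\in\Sigma$ we have* $\mu(A_n)\to0\iff\mu_n(A_n)\to0$.
- **(M2)** $|\mu_n-\mu|(F)\to0$.

For probability measures, (M1) is mutual contiguity in the sense of Le Cam [5].

Both conditions follow from $\delta_n\to0$, but together they do not even imply weak convergence. For example, let $\mu$ be Lebesgue measure on $[0,1]$, let $f$ vanish on $[0,\frac12]$, and let

$$\frac{d\mu_n}{d\mu}(x)=1+\tfrac12(-1)^n\sin(4\pi x)\,1_{[0,1/2]}(x).$$

On the other hand, if $f$ vanishes nowhere, Theorem 1 shows that (1) fails for *every* sequence of measures that does not converge to $\mu$ in total variation. Proposition 6 below gives a modified criterion that holds for arbitrary $\sigma$-finite measures, with no convergence assumption.

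The second result computes $D_n$. Let $\tau_t a=\max(-t,\min(a,t))$ and

$$G_n(t)=\int(\tau_tf-\tau_tf_n)^+\,d\mu+\int(f_n^--t)^+\,d\mu_n .$$

The two terms measure the failure of (i) and of (ii). Let $f^*$ be the decreasing rearrangement of $|f|$ with respect to $\mu$.

**Theorem 2.** *For all finite measures, all $n$ and all $t\ge0$,*

$$|D_n-G_n(t)|\le t\delta_n+\int(|f|-t)^+\,d\mu .\tag{2}$$

*In particular, if $\delta_n>0$, then*

$$\big|D_n-G_n(f^*(\delta_n))\big|\le\int_0^{\delta_n}f^*(s)\,ds .\tag{3}$$

*For every nonatomic $\mu$, every $f\ge0$ and every prescribed $\delta_n\in(0,\mu(\Omega)]$, some $\mu_n,f_n$ give equality in (3). If $\delta_n\to0$, then*

$$\limsup_n D_n=\lim_{t\to\infty}\limsup_n G_n(t).$$

The theorem of [1] is the case in which the two sides of the last formula vanish; see Corollary 5.

### 1.3 New results for ordered spaces

Let $X$ be a real Banach space and let $K\ne X$ be a closed convex cone, not necessarily pointed. Put

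$$\rho(x)=\operatorname{dist}(x,K),\qquad L=K\cap(-K),$$

$$K^*=\{y\in X^*:y\ge0\text{ on }K\},\qquad Y=\{y\in K^*:\|y\|\le1\}.$$

The cone is *polyhedral* if $K=\{x:y_1(x)\ge0,\dots,y_m(x)\ge0\}$ for some $y_1,\dots,y_m\in X^*$.

Functions are now measurable with separable range, and integrals are Bochner integrals. Define

$$D_n=\sup_{S\in\Sigma}\rho\Big(\int_Sf_n\,d\mu_n-\int_Sf\,d\mu\Big),\qquad H_n=\int\|f_n\|\,d\mu_n+\int\|f\|\,d\mu .$$

In (i) and (ii), replace the negative part by $\rho$. In (M2), take $F=\{f\notin L\}$. For $X=\mathbb R$ and $K=[0,\infty)$ we recover the earlier definitions.

Call an admissible sequence *bounded* if $\sup_nH_n<\infty$. Say that the lemma is *valid* on a class of sequences if (1) holds throughout the class and some member satisfies $D_n\to0$. The last requirement only excludes a vacuous equivalence.

**Theorem 3.** *Fix $X,K,\mu,(\mu_n),f$, and suppose there are infinitely many disjoint sets of positive $\mu$-measure.*

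- *(a) The lemma is valid on all admissible sequences if and only if (M1) and (M2) hold and $K$ is polyhedral.*
- *(b) The lemma is valid on all bounded sequences if and only if (M1) and (M2) hold and $Y$ is norm compact.*

*The assumption on $\mu$ is needed only for the necessity of the conditions on $K$ and $Y$.*

Thus the lemma fails for the usual order on symmetric $2\times2$ matrices, even when $\mu_n=\mu$. On bounded sequences it holds for every finite-dimensional cone. It fails even on bounded sequences in every infinite-dimensional Banach lattice, because there $Y-Y$ contains the dual unit ball.

In finite dimensions, boundedness can be relaxed by a sharp amount.

**Theorem 4.** *Assume (M1) and (M2), and consider either of these cases.*

- *(a) $K$ is any closed convex cone in Euclidean $\mathbb R^k$, $k\ge3$, and $\alpha=2/k$.*
- *(b) $K$ is the positive semidefinite cone in the real symmetric $m\times m$ matrices with the operator norm, $m\ge2$, and $\alpha=2/(m+1)$.*

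*Then $D_n^\alpha H_n^{1-\alpha}\to0$ implies (i) and (ii).*

*This is sharp for the Lorentz cone in (a), and in case (b). In each there is an example with $\mu_n=\mu$ and $f=0$ in which $D_n\to0$ and $D_n^\alpha H_n^{1-\alpha}$ is bounded, but (i) fails.*

Besides textbook facts, the proofs use two published theorems.

- **Dvoretzky–Rogers [6].** A Banach space in which every unconditionally convergent series converges absolutely is finite-dimensional.
- **Rosenthal [7].** Every bounded sequence in a real Banach space has a subsequence that is weakly Cauchy or equivalent to the unit vector basis of $\ell^1$.

## 2. The gap

**Proof of Theorem 2.** Let $p,q$ be the densities of $\mu,\mu_n$ with respect to $\lambda=\mu+\mu_n$. Then

$$D_n=\int(fp-f_nq)^+\,d\lambda .$$

Replacing $f$ by $\tau_tf$ changes this integral by at most $\int(|f|-t)^+d\mu$. It therefore suffices to prove, for $|a|\le t$, $b\in\mathbb R$ and $p,q\ge0$, that

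$$|(ap-bq)^+-R|\le t|p-q|,\qquad\text{where } R=(a-\tau_tb)^+p+(b^--t)^+q .$$

There are three cases.

- If $|b|\le t$, then $R=(ap-bq-b(p-q))^+$.
- If $b<-t$, then $R=ap-bq+t(p-q)$, and this number is nonnegative.
- If $b>t$, then $R=0$ and $(ap-bq)^+\le t(p-q)^+$.

Since $x\mapsto x^+$ is 1-Lipschitz, the inequality holds in each case. This proves (2), and the formula for $\limsup D_n$ follows.

For $t=f^*(\delta_n)$ we have $\int(|f|-t)^+d\mu=\int_0^{\delta_n}(f^*(s)-t)\,ds$. This gives (3).

For sharpness, choose $A$ with $\mu(A)=\delta_n$ and $\int_Af\,d\mu=\int_0^{\delta_n}f^*$. Take $\mu_n=1_{\Omega\setminus A}\,\mu$ and $f_n=f$. Then $G_n\equiv0$ and $D_n=\int_0^{\delta_n}f^*$. ∎

From now on we work in the setting of §1.3. The function $\rho$ is sublinear, satisfies $\rho\le\|\cdot\|$, and is invariant under translation by $L$. A linear functional $y$ satisfies $-y\le\rho$ exactly when $y\in Y$. Hence the Hahn–Banach theorem gives

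$$\rho(x)=\max_{y\in Y}y(x)^- .\tag{4}$$

The error in (2) does not depend on $f_n$, so Theorem 2 yields a scalarized criterion for every cone. For $X=\mathbb R$ and $K=[0,\infty)$ it is the theorem of [1].

**Corollary 5.** *Suppose $\delta_n\to0$, and put*

$$\pi_n(\varepsilon)=\sup_{y\in Y}\mu\{y(f_n-f)\le-\varepsilon\},\qquad \omega_n(t)=\sup_{y\in Y}\int_{\{y(f_n)\le-t\}}y(f_n)^-\,d\mu_n .$$

*Then $D_n\to0$ if and only if $\pi_n(\varepsilon)\to0$ for every $\varepsilon>0$ and $\lim_{t\to\infty}\sup_n\omega_n(t)=0$.*

**Proof.** By (4), $D_n$ is the supremum over $y\in Y$ of the scalar gaps for the pairs $y(f),y(f_n)$. Apply (2) to these pairs. The error is at most $t\delta_n+\int(\|f\|-t)^+d\mu$, uniformly in $y$.

Let $a_n(t)$ and $b_n(t)$ be the suprema over $y$ of the two terms of $G_n(t)$. Then $D_n\to0$ if and only if $\limsup_na_n(t)$ and $\limsup_nb_n(t)$ both tend to $0$ as $t\to\infty$. Now use

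$$\varepsilon\pi_n(\varepsilon)-\varepsilon\mu\{\|f\|>t-\varepsilon\}\le a_n(t)\le\varepsilon\mu(\Omega)+2t\,\pi_n(\varepsilon),$$

$$b_n(t)\le\omega_n(t)\le2b_n(t/2).$$

Finally, $\omega_n(t)\downarrow0$ as $t\to\infty$ for each fixed $n$. So $\limsup_n$ may be replaced by $\sup_n$ in the condition on $\omega_n$. ∎

## 3. The conditions on the measures

For a measure $\lambda$ and $h\in L^1(\lambda;X)$, define

$$\mathcal D(h)=\sup_S\rho\Big(\int_Sh\,d\lambda\Big)=\sup_{y\in Y}\int y(h)^-\,d\lambda,\qquad \mathcal E(h)=\int\rho(h)\,d\lambda .$$

The two expressions for $\mathcal D$ agree by (4). We have $\mathcal D(h)\le\mathcal E(h)\le\|h\|_1$. For $X=\mathbb R$ and $K=[0,\infty)$, we have $\mathcal D=\mathcal E$.

Take Lebesgue decompositions $\mu_n=g_n\mu+\sigma_n$ with $0\le g_n<\infty$. Choose one $\mu$-null set $N$ that carries every $\sigma_n$, and set $g_n=0$ on $N$. Let

$$\lambda_n=\mu+\sigma_n,\qquad h_n=(g_nf_n-f)1_{\Omega\setminus N}+f_n1_N .$$

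Then $h_n\lambda_n=f_n\mu_n-f\mu$. With respect to $\lambda_n$ we therefore have $D_n=\mathcal D(h_n)$ and $\|h_n\|_1\le H_n$. Put

$$E_n=\mathcal E(h_n)=\int\rho(g_nf_n-f)\,d\mu+\int\rho(f_n)\,d\sigma_n .$$

Since $g_nf_n-f=g_n(f_n-f)+(g_n-1)f$, we also have

$$|\rho(g_nf_n-f)-g_n\rho(f_n-f)|\le|g_n-1|\,\|f\|\,1_F .\tag{5}$$

All of this makes sense for $\sigma$-finite measures. The next statement is a one-sided form of Vitali's theorem. For real functions, where $D_n=E_n$, it characterizes the uniform Fatou inequality without any convergence assumption.

**Proposition 6.** *Let $\mu,\mu_n$ be arbitrary $\sigma$-finite measures. Choose $0<w\le1$ such that $P=w\mu$ is finite. Then $E_n\to0$ if and only if*

- **(i′)** $\rho(g_nf_n-f)\to0$ *in $P$-measure, and*
- **(ii′)** $\int_{A_n}\rho(f_n)\,d\mu_n\to0$ *whenever $P(A_n)\to0$.*

*If $g_n\to1$ in $P$-measure, then (i′) is equivalent to $\rho(f_n-f)\to0$ in $P$-measure.*

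**Proof.** Note that $P(A_n)\to0$ implies $\int_{A_n}\|f\|\,d\mu\to0$.

If $E_n\to0$, then (i′) follows from Markov's inequality, and (ii′) follows from

$$\int_A\rho(f_n)\,d\mu_n\le E_n+\int_A\|f\|\,d\mu .$$

Conversely, (i′) gives $\varepsilon_n\to0$ such that the sets $A_n=\{\rho(g_nf_n-f)>\varepsilon_nw\}$ satisfy $P(A_n)\to0$. By (ii′),

$$E_n\le\varepsilon_nP(\Omega)+\int_{A_n\cup N}\rho(f_n)\,d\mu_n+\int_{A_n}\|f\|\,d\mu\to0 .$$

The last assertion follows from (5). ∎

We return to finite measures and take $P=\mu$. When sets $A_n$ are defined only along a subsequence, the remaining ones are taken to be empty.

**Lemma 7.** *Under (M1) and (M2), $E_n\to0$ if and only if (i) and (ii) hold.*

**Proof.** We first prove a standard consequence of contiguity:

$$\lim_{t\to\infty}\limsup_n\mu\{g_n\notin[1/t,t]\}=0 .\tag{6}$$

We have $\mu\{g_n>t\}\le\mu_n(\Omega)/t$. So if (6) failed, there would be $c>0$ and $n_1<n_2<\cdots$ such that $A_{n_j}=\{g_{n_j}<1/j\}\setminus N$ has $\mu$-measure at least $c$. But $\mu_{n_j}(A_{n_j})\le\mu(\Omega)/j$, which contradicts (M1).

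By (M2), the right side of (5) tends to $0$ in $\mu$-measure. By (6), $g_n\rho(f_n-f)\to0$ in measure if and only if $\rho(f_n-f)\to0$ in measure. Hence (i′) is equivalent to (i).

Next, (ii) implies (ii′) by (M1) and the inequality

$$\int_{A_n}\rho(f_n)\,d\mu_n\le t\mu_n(A_n)+\int_{\{\rho(f_n)\ge t\}}\rho(f_n)\,d\mu_n .$$

Finally, suppose that (i) holds and (ii) fails. Each $\rho(f_n)$ is $\mu_n$-integrable, so there are $c>0$ and $n_1<n_2<\cdots$ such that

$$\int_{A_{n_j}}\rho(f_{n_j})\,d\mu_{n_j}\ge c,\qquad A_{n_j}=\{\rho(f_{n_j})\ge j\}.$$

Since $\rho(f_n)\le\rho(f_n-f)+\|f\|$, condition (i) gives $\mu(A_{n_j})\to0$. Thus (ii′) fails. Proposition 6 completes the proof. ∎

For the converse we use a reference sequence. Let $Z_n=\{g_n=0\}\setminus N$, so that $\mu_n(Z_n)=0$. Define

$$u_n=\begin{cases}f/g_n&\text{on }\{g_n>0\},\\ 2f&\text{on }Z_n,\\ 0&\text{on }N.\end{cases}$$

This sequence is bounded, and

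$$\int_Su_n\,d\mu_n=\int_{S\setminus Z_n}f\,d\mu .\tag{7}$$

Write $D_n[v]$ and $E_n[v]$ for the quantities attached to an admissible sequence $(v_n)$. For every such sequence,

$$D_n[u]=\sup_{S\subset Z_n}\rho\Big(-\int_Sf\,d\mu\Big)\le D_n[v].\tag{8}$$

Under (M1) we have $\mu(Z_n)\to0$, and hence $D_n[u]\to0$.

**Lemma 8.** *Suppose that (1) holds for all bounded sequences and that some admissible sequence satisfies $D_n\to0$. Then (M1) and (M2) hold.*

**Proof.** By (8), $D_n[u]\to0$. Hence $(u_n)$ satisfies (i) and (ii). Fix $e\in X$ with $\rho(e)=1$.

*Step 1: $g_n\to1$ in $\mu$-measure on $F$.* Put $r_n=(g_n-1)/(g_n+1)$. Off $N$ we have $u_n-f=-c_nr_nf$, where $c_n=1+1/g_n$ on $\{g_n>0\}$ and $c_n=1$ on $Z_n$. Since $c_n\ge1$, condition (i) for $(u_n)$ gives

$$\rho(-r_nf)\to0\quad\text{in }\mu\text{-measure}.\tag{9}$$

Fix $t>0$ and let $B=\{\|f\|\le t\}\setminus N$. Define $v_n=(g_nu_n+f)/(g_n+1)$ on $B$ and $v_n=u_n$ elsewhere. Convexity gives

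$$\rho(v_n-f)\le\rho(u_n-f),\qquad \rho(v_n)\le\max(\rho(u_n),t).$$

So $(v_n)$ satisfies (i) and (ii). On $B$ we have $g_nv_n-f=r_nf$, which also shows that $(v_n)$ is bounded. Therefore $D_n[v]\to0$, and so

$$\int_By(r_nf)^-\,d\mu\to0\qquad(y\in Y).$$

Here $t$ is arbitrary, and $y(r_nf)^+\le\rho(-r_nf)$. Together with (9), this shows that $r_n\,y(f)\to0$ in measure for every $y\in Y$. Hence $r_n\to0$ in measure on each set $\{y(f)\ne0\}$.

By (4), the open sets $\{y\ne0\}$, $y\in Y$, cover $X\setminus L$. The range of $f$ is separable, so countably many of the sets $\{y(f)\ne0\}$ cover $F$. This proves Step 1.

*Step 2: if $0\le\phi_n\le1$ and $\phi_n\to0$ in $\mu$-measure, then $a_n:=\int\phi_n\,d\mu_n\to0$.* Let

$$v_n=u_n+\frac{\phi_n}{1+a_n}\,e .$$

This sequence is bounded. It satisfies (i) and (ii), because $\rho(v_n-f)\le\rho(u_n-f)+\phi_n$ and $\rho(v_n)\le\rho(u_n)+1$. Hence $D_n[v]\to0$. Taking $S=\Omega\setminus Z_n$ and using (7) gives $D_n[v]\ge a_n/(1+a_n)$. So $a_n\to0$.

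The choice $\phi_n=1_{A_n}$ shows that $\mu(A_n)\to0$ implies $\mu_n(A_n)\to0$. Choosing for $\phi_n$ arbitrary constants tending to $0$ shows that $\sup_n\mu_n(\Omega)<\infty$.

*Step 3: (M2) holds.* By Step 1 there are $\varepsilon_n\to0$ such that $A_n=N\cup(F\cap\{|g_n-1|>\varepsilon_n\})$ satisfies $\mu(A_n)\to0$. By Step 2,

$$|\mu_n-\mu|(F)\le\varepsilon_n\mu(\Omega)+\mu(A_n)+\mu_n(A_n)\to0 .$$

*Step 4: $\mu_n(A_n)\to0$ implies $\mu(A_n)\to0$.* Step 3 gives $\mu(A_n\cap F)\to0$. The bounded sequence $v_n=u_n+1_{A_n}e$ has

$$D_n[v]\le D_n[u]+\mu_n(A_n)\to0,$$

so it satisfies (i). Off $F$ we have $u_n-f\in L$. Hence $\rho(v_n-f)=1$ on $A_n\setminus F$, and (i) gives $\mu(A_n\setminus F)\to0$. ∎

**Proof of Theorem 1.** For real functions $D_n=E_n$, so Lemma 7 proves sufficiency.

Conversely, suppose (1) holds for all admissible sequences. The sequence $f_n=\min(f^+,n)$ satisfies (i) and (ii), so it satisfies $D_n\to0$. Lemma 8 now gives (M1) and (M2). ∎

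## 4. The conditions on the cone

It remains to compare $\mathcal D$ with $\mathcal E$. We regard a finite family $\mathbf x=(x_i)$ in $X$ as a function on a finite set with counting measure. Thus

$$\mathcal E(\mathbf x)=\sum_i\rho(x_i),\qquad\mathcal D(\mathbf x)=\sup_{y\in Y}\sum_iy(x_i)^- .$$

Give $Y$ its compact weak\* topology, and define $J:X\to C(Y)$ by $(Jx)(y)=y(x)$. By (4),

$$\|Jx\|=\max(\rho(x),\rho(-x)),\qquad\ker J=L .$$

**Lemma 9 (a one-sided Dvoretzky–Rogers theorem).** *If $K$ is polyhedral, there is $\kappa$ such that $\mathcal E(h)\le\kappa\mathcal D(h)$ for all $\lambda$ and $h$. If $K$ is not polyhedral, there are finite families with $\mathcal E(\mathbf x)=1$ and $\mathcal D(\mathbf x)$ arbitrarily small.*

**Proof.** Suppose $K$ is defined by $y_1,\dots,y_m$, scaled to lie in $Y$. By Farkas' lemma and Carathéodory's theorem, each $y\in Y$ is a nonnegative combination of a linearly independent subfamily of the $y_j$. There are finitely many such subfamilies, so the coefficients are bounded by a constant $c$. By (4),

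$$\rho(x)\le c\sum_jy_j(x)^- ,$$

which is Hoffman's error bound [8]. Integrating gives $\mathcal E\le cm\,\mathcal D$.

For the second assertion, assume that $\mathcal E(\mathbf x)\le\kappa\mathcal D(\mathbf x)$ for all finite families. By homogeneity, it suffices to deduce that $K$ is polyhedral.

*Reduction to finite dimensions.* Apply the assumption to $(x_1,\dots,x_m,-x_1,\dots,-x_m)$. This gives

$$\sum_i\|Jx_i\|\le\kappa\sup_{y\in Y}\sum_i|y(x_i)|=\kappa\max_{\pm}\Big\|\sum_i\pm Jx_i\Big\| .$$

The inequality between the outer terms extends by continuity to $\overline{JX}$. So every unconditionally convergent series in $\overline{JX}$ converges absolutely. By the Dvoretzky–Rogers theorem, $X/L$ is finite-dimensional.

Consequently $K^*$ lies in the finite-dimensional space $W=L^\perp$. Every linear functional on $W$ is evaluation at a point of $X$.

*Counting extreme rays.* Write $W=W_0\oplus W_1$ with $W_0=K^*\cap(-K^*)$. Then $K^*=W_0+Q$, where $Q=K^*\cap W_1$ is a closed pointed cone. If $Q=\{0\}$, then $K^*$ is finitely generated. Otherwise $Q$ has a compact convex base $\Gamma=\{y\in Q:\ell(y)=1\}$, for some linear functional $\ell$ on $W_1$.

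Let $b_1,\dots,b_m$ be distinct extreme points of $\Gamma$, with disjoint open neighbourhoods $U_1,\dots,U_m$. The convex hull of $\Gamma\setminus U_i$ is compact and does not contain $b_i$. So there are a linear functional $\varphi_i$ on $W_1$ and $a_i\in\mathbb R$ such that $\varphi_i-a_i\ell$ is negative at $b_i$ and nonnegative on $\Gamma\setminus U_i$.

Extend $\varphi_i-a_i\ell$ by zero on $W_0$ and represent it by $x_i\in X$. Since $b_i(x_i)<0$, we can rescale so that $\rho(x_i)=1$. Each $y\in K^*$ is negative on at most one $x_i$. Hence $\mathcal E(\mathbf x)=m$ and $\mathcal D(\mathbf x)=1$, which forces $m\le\kappa$.

Thus $\Gamma$ has finitely many extreme points, and again $K^*$ is finitely generated. Since $K=\{x:y(x)\ge0\text{ for all }y\in K^*\}$, the cone $K$ is polyhedral. ∎

**Lemma 10.** *If $Y$ is norm compact, then for each $\varepsilon>0$ there is $M$ such that*

$$\mathcal E(h)\le M\mathcal D(h)+\varepsilon\|h\|_1$$

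*for all $\lambda$ and $h$. If $Y$ is not norm compact, there are $c>0$ and finite families with $\sum_i\|x_i\|\le1$, $\mathcal E(\mathbf x)\ge c$ and $\mathcal D(\mathbf x)$ arbitrarily small.*

**Proof.** If $y_1,\dots,y_M$ is an $\varepsilon$-net in $Y$, then $\rho(x)\le\sum_jy_j(x)^-+\varepsilon\|x\|$. Integrating proves the first assertion.

Suppose $Y$ is not norm compact. It is norm closed, and $J^*$ maps the point mass at $y$ to $y$. So $J^*$ is not compact, and by Schauder's theorem neither is $J$. Choose $a>0$ and vectors $\xi_j$ in the unit ball of $X$ with $\|J\xi_i-J\xi_j\|\ge a$ for $i\ne j$.

We claim that there is $c>0$ with the following property. For each $\eta>0$ there are finitely many vectors $z_j$ in the unit ball and probability weights $p_j$ such that

$$\|Jz_j\|\ge c\ \text{ for all }j,\qquad\sup_{y\in Y}\sum_jp_j|y(z_j)|\le\eta .\tag{10}$$

By Rosenthal's theorem we may pass to a subsequence for which one of two cases holds.

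*Case 1: $(J\xi_j)$ is weakly Cauchy.* Put $z_j=(\xi_{2j}-\xi_{2j-1})/2$. Then $\|Jz_j\|\ge a/2$, and $|Jz_j|\to0$ pointwise and boundedly on $Y$. By the Riesz representation theorem and dominated convergence, $|Jz_j|\to0$ weakly in $C(Y)$. Mazur's theorem gives a finite convex combination of these functions with norm at most $\eta$. This is (10).

*Case 2: for some $c>0$, $\|\sum s_jJ\xi_j\|\ge c\sum|s_j|$ for all finitely supported $(s_j)$.* For $s\in\{-1,1\}^m$ put $z_s=m^{-1}\sum_{j\le m}s_j\xi_j$ and $p_s=2^{-m}$. Then $\|Jz_s\|\ge c$. By the Cauchy–Schwarz inequality,

$$\sum_sp_s|y(z_s)|\le\frac1m\Big(\sum_{j\le m}y(\xi_j)^2\Big)^{1/2}\le m^{-1/2}.$$

So (10) holds for large $m$.

Given (10), change the sign of each $z_j$ if necessary so that $\rho(z_j)=\|Jz_j\|$. The family $x_j=p_jz_j$ has the required properties. ∎

**Proof of Theorem 3.** *Sufficiency.* Assume (M1) and (M2). By Lemma 7, (i) and (ii) together are equivalent to $E_n\to0$. Always $D_n\le E_n$. Conversely, $D_n\to0$ implies $E_n\to0$, by Lemma 9 in case (a) and by Lemma 10 in case (b). Finally, the bounded sequence $(u_n)$ satisfies $D_n[u]\to0$.

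*Necessity.* Lemma 8 gives (M1) and (M2). Suppose the condition on the cone fails. Lemma 9 or Lemma 10 provides $c>0$ and finite families $\mathbf x^j=(x_i^j)_{i\le m_j}$ with

$$\mathcal E(\mathbf x^j)\ge c,\qquad\mathcal D(\mathbf x^j)\to0 .$$

In case (b) we also have $\sum_i\|x^j_i\|\le1$.

Let $B_1,B_2,\dots$ be disjoint sets of positive $\mu$-measure. By (M1), for each $i$ we have $\mu_n(B_i)>0$ for all large $n$. Choose $n_1<n_2<\cdots$ with $\mu_{n_j}(B_i)>0$ for all $i\le m_j$. Put

$$v_{n_j}=u_{n_j}+\sum_{i\le m_j}\frac{1_{B_i}}{\mu_{n_j}(B_i)}\,x_i^j ,$$

and put $v_n=u_n$ for all other $n$. This sequence is admissible, and it is bounded in case (b). Since $D_{n_j}[v]\le D_{n_j}[u]+\mathcal D(\mathbf x^j)$, we have $D_n[v]\to0$.

On $\{g_n>0\}$ we have $g_nv_n-f=g_n(v_n-u_n)$, and on $N$ we have $v_n=v_n-u_n$. Therefore

$$E_{n_j}[v]\ge\int\rho(v_{n_j}-u_{n_j})\,d\mu_{n_j}=\mathcal E(\mathbf x^j)\ge c .$$

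By Lemma 7, $(v_n)$ does not satisfy both (i) and (ii). This contradicts (1). ∎

## 5. Proof of Theorem 4

Put $\beta=1/\alpha-1$. Thus $\beta=(k-2)/2$ in case (a) and $\beta=(m-1)/2$ in case (b). Constants below depend only on the dimension.

**Claim.** For each $0<\varepsilon\le1$ there are $O(\varepsilon^{-\beta})$ functionals $y_j\in Y$ such that

$$\rho(x)\le c\sum_jy_j(x)^-+\varepsilon\|x\|\qquad(x\in X).\tag{11}$$

*Case (a).* We use the approximation argument of Dudley [9] and Bronshtein–Ivanov [10]. Let $A$ be a nonempty intersection of $K^*$ with a facet of the cube $[-1,1]^k$, and let $\Pi$ be the hyperplane of that facet. In $\Pi$, take the sphere of radius $\sqrt k+1$ about the centre of the facet. It has dimension $k-2$, so it has a $\sqrt\varepsilon$-net $\{z_j\}$ with $O(\varepsilon^{-\beta})$ points. Let $a_j$ be the point of $A$ nearest to $z_j$.

Let $u$ be a unit vector parallel to $\Pi$, and let $a$ maximize $\langle u,\cdot\rangle$ on $A$. Some point $z=a+su$ with $s\ge1$ lies on the sphere. Choose $j$ with $\|z-z_j\|\le\sqrt\varepsilon$. Since $\langle z_j-a_j,a-a_j\rangle\le0$, we get

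$$\langle u,a-a_j\rangle\le\langle z-a,a-a_j\rangle\le\sqrt\varepsilon\,\|a-a_j\|-\|a-a_j\|^2\le\varepsilon/4 .$$

The component of $x$ normal to $\Pi$ contributes a constant on $A$. Hence, for every $x$,

$$\max_{a\in A}\langle-x,a\rangle\le\max_j\langle-x,a_j\rangle+\varepsilon\|x\| .$$

Every nonzero $y\in Y$ equals $\|y\|_\infty\,a$, where $\|y\|_\infty\le1$ and $a$ belongs to one of the at most $2k$ sets $A$. Also $a_j/\sqrt k\in Y$. Collecting these points over all facets proves (11) with $c=\sqrt k$.

*Case (b).* Here $\rho(x)=\lambda_{\min}(x)^-$, and each unit vector $v$ defines an element $x\mapsto\langle xv,v\rangle$ of $Y$. If $u$ is a unit eigenvector for $\lambda=\lambda_{\min}(x)$, then

$$\langle xv,v\rangle-\lambda=\langle(x-\lambda I)(v-u),v-u\rangle\le2\|x\|\,\|v-u\|^2 .$$

Letting $v$ range over a $\sqrt{\varepsilon/2}$-net of $S^{m-1}$ with $O(\varepsilon^{-\beta})$ points proves (11).

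**The estimate.** Integrating (11) gives

$$E_n\le c'\varepsilon^{-\beta}D_n+\varepsilon H_n .$$

Take $\varepsilon=(D_n/H_n)^\alpha\le1$, or let $\varepsilon\to0$ if $D_n=0$. We obtain

$$E_n\le(c'+1)\,D_n^\alpha H_n^{1-\alpha}.$$

Lemma 7 now proves the first assertion of the theorem.

**Sharpness.** In both examples, $f=0$ and $\mu_n=\mu$ is the uniform probability measure on a sphere.

For (a), let $K=\{(s,x)\in\mathbb R\times\mathbb R^{k-1}:s\ge\|x\|\}$, which is self-dual. On $S^{k-2}$ put

$$f_n(\theta)=(n-1,\,n\theta).$$

Then $\rho(f_n)\equiv1/\sqrt2$ and $H_n=O(n)$. Any $y\in Y$ has the form $(s,rv)$ with $0\le r\le s\le1$ and $\|v\|=1$. Hence

$$y(f_n(\theta))^-\le(n-1+n\langle v,\theta\rangle)^-\le1_{\{\langle v,\theta\rangle<-1+1/n\}} .$$

This cap has radius $O(n^{-1/2})$, so $D_n=O(n^{-\beta})$.

For (b), on $S^{m-1}$ put

$$f_n(\theta)=(n-1)I-n\,\theta\theta^{\mathsf T}.$$

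Then $\rho(f_n)\equiv1$ and $H_n=O(n)$. Moreover,

$$D_n=\sup_{\|v\|=1}\int(n-1-n\langle v,\theta\rangle^2)^-\,d\mu(\theta)\le\sup_{\|v\|=1}\mu\{\langle v,\theta\rangle^2>1-1/n\}=O(n^{-\beta}).$$

In both examples (i) fails and $D_n\to0$. Since $\alpha\beta=1-\alpha$, the product $D_n^\alpha H_n^{1-\alpha}$ is bounded. ∎

## References

1. E. A. Feinberg, P. O. Kasyanov, M. Z. Zgurovsky, Uniform Fatou's lemma, *J. Math. Anal. Appl.* 444 (2016), 550–567; arXiv:1504.01796.
2. E. A. Feinberg, P. O. Kasyanov, Y. Liang, Fatou's lemma for weakly converging measures under the uniform integrability condition, *Theory Probab. Appl.* 64 (2020), 615–630; arXiv:1807.07931.
3. E. A. Feinberg, P. O. Kasyanov, Y. Liang, Fatou's lemma in its classical form and Lebesgue's convergence theorems for varying measures with applications to Markov decision processes, *Teor. Veroyatn. Primen.* 65 (2020), 338–367; arXiv:1902.01525.
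4. L. Di Piazza, V. Marraffa, K. Musiał, A. R. Sambucini, Convergence for varying measures, *J. Math. Anal. Appl.* 518 (2023); arXiv:2209.00354.
5. L. Le Cam, Locally asymptotically normal families of distributions, *Univ. California Publ. Statist.* 3 (1960), 37–98.
6. A. Dvoretzky, C. A. Rogers, Absolute and unconditional convergence in normed linear spaces, *Proc. Nat. Acad. Sci. USA* 36 (1950), 192–197.
7. H. P. Rosenthal, A characterization of Banach spaces containing $\ell^1$, *Proc. Nat. Acad. Sci. USA* 71 (1974), 2411–2413.
8. A. J. Hoffman, On approximate solutions of systems of linear inequalities, *J. Res. Nat. Bur. Standards* 49 (1952), 263–265.
9. R. M. Dudley, Metric entropy of some classes of sets with differentiable boundaries, *J. Approx. Theory* 10 (1974), 227–236.
10. E. M. Bronshtein, L. D. Ivanov, The approximation of convex sets by polyhedra, *Siberian Math. J.* 16 (1975), 852–853.
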